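\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BQ}{\mathcal{BQ}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
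\newcommand{\cD}{\overline{\Delta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The boundary of the Bowditch set has full dimension]{The boundary of the Bowditch set of the free group of rank two has full Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the boundary of the Bowditch set (equivalently, of Minsky's primitive-stable set) in the $\mathrm{SL}(2,\C)$-character variety $\C^3$ of the free group of rank two has Hausdorff dimension six. This is an analogue, for the action of $\Out(\F_2)$, of Shishikura's theorem on the boundary of the Mandelbrot set. The full dimension is already carried by characters whose primitive translation lengths are bounded away from zero.
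\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F_2=\langle a,b\rangle$ be the free group of rank two and let $\X$ be its $\mathrm{SL}(2,\C)$-character variety. The traces $(x,y,z)$ of $a$, $b$ and $ab$ identify $\X$ with $\C^3$. The group $\Out(\F_2)$ acts on $\X$ by polynomial automorphisms which preserve the function
\[
\mu=x^2+y^2+z^2-xyz=\Tr([a,b])+2,
\]
and hence each of its level surfaces $\X_\mu$. This action is properly discontinuous near Schottky characters and chaotic near unitary ones. A basic problem, going back to Bowditch \cite{Bow} and Minsky \cite[Section 5]{Min}, is to understand how $\X$ is divided between the two behaviours. This paper is about the frontier of the standard domain of discontinuity. We show that its Hausdorff dimension is as large as possible.

\subsection{Bowditch and primitive-stable representations}
An element of $\F_2$ is \emph{primitive} if it belongs to a free basis. Let $\Far$ be the set of primitive elements up to conjugacy and inversion. A character defines a trace function $\phi:\Far\to\C$. Throughout the paper we write $I=[-2,2]$.

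\begin{Definition}\label{def-BQ}
The \emph{Bowditch set} $\BQ\subset\X$ consists of the characters such that
\begin{enumerate}
\item $\phi(X)\notin I$ for every $X\in\Far$;
\item $|\phi(X)|\leq 2$ for only finitely many $X\in\Far$.
\end{enumerate}
We put $\BQ_\mu=\BQ\cap\X_\mu$, and we denote by $\partial\BQ_\mu$ its boundary in $\X_\mu$.
\end{Definition}

These conditions were introduced by Bowditch \cite{Bow} for $\mu=0$ and studied for all $\mu$ by Tan, Wong and Zhang \cite{TWZ}. The set $\BQ$ is open, and $\Out(\F_2)$ acts on it properly discontinuously. Minsky \cite{Min} defined a domain of discontinuity geometrically: a representation is \emph{primitive-stable} if an orbit map sends the axes of the primitive elements to uniform quasi-geodesics of $\HH^3$. The two domains coincide, by work of Lee and Xu \cite{LX} and of Series \cite{Ser}. Schlich \cite{Sch} extended this equivalence to actions on Gromov-hyperbolic spaces.

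On the surface $\X_0$, the Bowditch set is quasi-Fuchsian space. This is Bowditch's conjecture, for which H.~Tan, Y.~Zhang and Y.~Zhang \cite{TZZ} recently gave a computer-assisted proof. In general, however, $\BQ$ contains non-discrete representations \cite{Min}, and the theory of Kleinian groups does not describe its boundary. Ng and Tan \cite{NT} and Rebelo and Roeder \cite{RR} found open sets in the complement of $\BQ_\mu$ for certain $\mu$. Cantat \cite{Can} studied individual mapping classes by analogy with H\'enon maps.

\subsection{The dimension of the boundary}
Let $\E$ be the set of characters outside $\BQ$ such that
\[
\inf_{X\in\Far}\dist(\phi(X),I)>0 .
\]
The traces of the isometries of $\HH^3$ of a given translation length form an ellipse with foci $\pm2$. So $\E$ consists of the characters which are not primitive-stable, although the translation lengths of all primitive elements have a positive lower bound. Degenerate punctured torus groups of bounded geometry are the classical examples.

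\begin{Theorem}\label{main}
The boundary of the Bowditch set in $\X=\C^3$ has Hausdorff dimension~$6$. More precisely,
\[
\dim_H(\E\cap\partial\BQ)=6 .
\]
\end{Theorem}

This is deduced from a statement about the level surfaces, which have real dimension four.

\begin{Theorem}\label{levels}
\leavevmode
\begin{enumerate}
\item\label{levels-null} If $|\mu|$ is large enough, then $\E\cap\X_\mu$ has Lebesgue measure zero in $\X_\mu$.
\item\label{levels-dim} Let $\eps>0$. There is a set $Z_\eps\subset\C$, with $\area(Z_\eps\cap\{|\mu|\leq R\})=O(R^{7/4})$ as $R\to\infty$, such that for every $\mu\notin Z_\eps$ the set $\E\cap\partial\BQ_\mu$ contains a compact set of Hausdorff dimension greater than $4-\eps$.
\end{enumerate}
\end{Theorem}

The $\mathrm{PSL}(2,\C)$-character variety is the quotient of $\X$ by a finite group of sign changes. This group preserves $\BQ$ and acts freely off the coordinate axes. Moreover, for each $h>0$ the condition $\inf\dist(\phi,I)\geq h$ is closed and $\Out(\F_2)$-invariant. Theorem~\ref{main} therefore has the following consequence.

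\begin{Corollary}
The boundary of the set of primitive-stable $\mathrm{PSL}(2,\C)$-characters of $\F_2$ has Hausdorff dimension $6$. So does the set of characters which are not primitive-stable and whose $\Out(\F_2)$-orbit closure contains no character with a non-loxodromic primitive element.
\end{Corollary}

\begin{Remark}
Theorem~\ref{main} may be compared with Shishikura's theorem \cite{Shi} that the boundary of the Mandelbrot set has dimension two. Theorem~\ref{levels} may be compared with Jarn\'{\i}k's theorem \cite{Jar} that the null set of badly approximable numbers has dimension one. Unlike Shishikura's result, ours is not local: we approach dimension six by letting $\mu$ tend to infinity.
\end{Remark}

\begin{Remark}
We do not determine the Lebesgue measure of the whole of $\partial\BQ$. Nor do we settle the question, discussed by Minsky \cite{Min} and Lubotzky \cite{Lub}, of whether the action is ergodic outside the primitive-stable set (in rank two, on the level surfaces). Our results show that in rank two a dichotomy between primitive-stable characters and characters whose orbits accumulate on the elliptic locus must have an exceptional set of full dimension.
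\end{Remark}

\subsection{Strategy of the proof and outline of the paper}
Write $\mu=t^{-2}$ with $t$ small. In Section~\ref{structure} we show that the primitive classes of small trace form a tree. A path in this tree is coded by a sequence of fractions $p/n$, and the traces along it are close to the numbers $2\cos(\pi p/n)$. For real $t$, this is essentially the coding used for Sturmian Schr\"odinger operators at large coupling (see \cite{Cas,LW,LPW}). We recover the traces from the code by a contraction argument, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. Part~\eqref{levels-null} of Theorem~\ref{levels} follows quickly.

There are about $N^2$ fractions with denominator at most $N$, and the corresponding steps expand by at most about $N/|t|$. When $N$ is a large power of $1/|t|$, bi-infinite codes should thus give a subset of $\X_\mu\setminus\BQ$ of dimension close to four. The difficulty is to place this subset on the \emph{boundary} of $\BQ$. A vertex of the coded path typically has a very large number of other neighbours in the tree, and we need every one of these side branches to be finite.

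In Section~\ref{leaves} we show that an infinite side branch forces a holomorphic equation in $t$, and that the family of all these equations has very small two-dimensional Hausdorff content. In Section~\ref{clearance} we deduce that, for most $t$, none of the equations is even approximately satisfied. Excluding parameters in this way is in the spirit of the transversality method of Pollicott and Simon \cite{PS}. However, our equations may have multiple roots. Appendix~\ref{zeros}, which does not depend on the rest of the paper, provides a measure estimate that requires no transversality. Finally, in Section~\ref{dimension} we concatenate good finite codes. Truncated concatenations give points of $\BQ$, and their limits give the required compact set.

\section{Structure of the set of small traces}\label{structure}

We write $\Delta_r$ for the open disc of radius $r$ about $0$ in $\C$, and $\cD_r$ for its closure.

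\subsection{The tree of small traces}
Join two elements of $\Far$ by an edge when they have representatives forming a basis. This gives the Farey graph, and $\Out(\F_2)$ acts transitively on its ordered triangles. We call $([a],[b])$ the \emph{base edge}, and $\phi(X)$ the \emph{value} of the vertex $X$. The values on any triangle satisfy $x^2+y^2+z^2-xyz=\mu$. The neighbours of a vertex $X$ form a bi-infinite path $(Y_n)_{n\in\Z}$, and
\begin{equation}\label{edge}
\phi(Y_{n+1})+\phi(Y_{n-1})=\phi(X)\phi(Y_n).
\end{equation}
In particular $\phi$ is determined by its values on one triangle. We use the following result of Bowditch \cite{Bow}, extended to all $\mu$ by Tan, Wong and Zhang \cite{TWZ}.

\begin{Proposition}\label{connected}
For every character and every $k\geq2$, the vertices $X$ with $|\phi(X)|\leq k$ span a connected (possibly empty) subgraph of the Farey graph.
\end{Proposition}

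Let $\Tree$ be the subgraph spanned by the vertices with $|\phi|\leq3$.

\begin{Lemma}\label{tree}
If $|\mu|>54$, then $\Tree$ is a tree or is empty.
\end{Lemma}

\begin{proof}
The graph $\Tree$ is connected by Proposition~\ref{connected}. An embedded cycle in the Farey graph bounds an ideal polygon, which is tiled by Farey triangles with vertices on the cycle. So a cycle in $\Tree$ would give a triangle in $\Tree$, and hence $|\mu|\leq54$.
\end{proof}

\subsection{The neighbours of a vertex}
From now on $\mu=t^{-2}$ with $|t|<t_0$, where $t_0<1/8$ is a small absolute constant. For $u,x\in\Delta_5$ and $t\neq0$ put
\[
\sigma=\sqrt{1-t^2\left(u^2+x^2-\tfrac14u^2x^2\right)}=1+O(t^2),\qquad
\chi(t,u,x)=\left(u,\ x,\ \frac{ux}{2}+\frac{\sigma}{t}\right)\in\X_\mu .
\]

Consider any character of $\X_\mu$ and an oriented edge $(U,X)$ with values $u,x\in\Delta_5$. The two common neighbours of $U$ and $X$ have the distinct values $ux/2\pm\sigma/t$. This has two consequences. First, an automorphism of the Farey graph taking $(U,X)$ to the base edge identifies $\phi$ with the trace function of $\chi(t,u,x)$. Second, there is a unique numbering $(Y_n)$ of the neighbours of $X$ as above with $Y_0=U$ and $\phi(Y_1)=ux/2+\sigma/t$. We call $Y_n$ the \emph{$n$-th successor} of $(U,X)$. Writing $x=2\cos\theta$, we get from \eqref{edge} that its value is
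\begin{equation}\label{fan}
G_n(u,x,t)=u\cos n\theta+\frac{\sigma}{t}\,\frac{\sin n\theta}{\sin\theta}.
\end{equation}
Here $\cos n\theta$ and $\sin n\theta/\sin\theta$ are understood as polynomials in $x$.

\begin{Definition}
A \emph{digit} is a pair of integers $d=(n,p)$ with $0<p<|n|$. Its \emph{angle} is $\theta_d=\pi p/|n|$.
\end{Definition}

Note that $n$ may be negative, and that $n$ and $p$ need not be coprime. The next lemma solves the equation $G_n(u,x,t)=y$ for the middle value $x$.

\begin{Lemma}\label{branches}
There are absolute constants $K\geq1$ and $t_0>0$ with $Kt_0\leq1/4$, and for every digit $d=(n,p)$ a holomorphic function $F_d$ on $\Delta_4\times\Delta_4\times\Delta_{t_0}$, with the following properties.
\begin{enumerate}
\item\label{br1} We have
\begin{equation}\label{expansion}
F_d(u,y,t)=2\cos\theta_d+\frac tn\Big(2\sin^2\theta_d\,\big(u-(-1)^py\big)+R_d(u,y,t)\Big),
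\end{equation}
where $R_d$, $\partial_uR_d$ and $\partial_yR_d$ are bounded in modulus by $K|t|$. Moreover
\begin{equation}\label{small}
|F_d-2\cos\theta_d|,\quad|\partial_uF_d|,\quad|\partial_yF_d|\ \leq\ \frac{K|t|}{|n|}\ \leq\ \frac18 .
\end{equation}
\item\label{br2} If $t\neq0$ and $x=F_d(u,y,t)$, then $G_n(u,x,t)=y$.
\item\label{br3} Conversely, let $t\neq0$, $n\neq0$ and $u,x,y\in\cD_3$ satisfy $G_n(u,x,t)=y$. Then $x=F_{(n,p)}(u,y,t)$ for some $p$ with $0<p<|n|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All implied constants in this proof are absolute. Let $u,y\in\Delta_5$, and put $\theta=\theta_d+\eta/n$ with $|\eta|\leq1$. Then $\sin\theta\neq0$ and $x=2\cos\theta$ lies in $\Delta_3$. For $t\neq0$, the equation $G_n(u,x,t)=y$ is equivalent to
\begin{equation}\label{eta}
\sin\eta=\frac{t\sin\theta}{\sigma}\big((-1)^py-u\cos\eta\big).
\end{equation}
The right-hand side is $O(t)$. By Rouch\'e's theorem, for small $t$ (including $t=0$) this equation has exactly one solution $\eta$ in $\cD_1$. The solution is holomorphic in $(u,y,t)$ and is $O(t)$. Substituting back gives
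\[
\eta=t\sin\theta_d\,\big((-1)^py-u\big)+O(t^2).
\]
Define $F_d=2\cos(\theta_d+\eta/n)$. Then \eqref{br2} holds, and Taylor's formula gives \eqref{expansion} with $R_d=O(t)$. Cauchy's estimates give the same bound for the derivatives of $R_d$ when $u,y\in\Delta_4$. Choosing first $K$ and then $t_0$, we obtain \eqref{br1}.

For \eqref{br3}, write $x=2\cos\theta$ with $0\leq\re\theta\leq\pi$, and put $S=\sin n\theta/\sin\theta$. Since $|\sin\theta|\leq2$, we have $|\cos n\theta|\leq1+2|S|$. Hence \eqref{fan} gives $|\sigma S/t|\leq6+6|S|$, so that $S=O(t)$ and $\sin n\theta=O(t)$. After decreasing $t_0$, there is therefore an integer $p$ with $0\leq p\leq|n|$ such that
\[
\big|\,|n|\theta-\pi p\,\big|\leq2|\sin n\theta|\leq1 .
\]
If $p=0$, then $|\theta|\leq1$ and $|n\theta|\leq2|S||\sin\theta|\leq4|S||\theta|$. As $S$ is small, this forces $\theta=0$. But then $S=n$, a contradiction. The case $p=|n|$ is excluded in the same way, using $\pi-\theta$. So $d=(n,p)$ is a digit, and $\theta=\theta_d+\eta/n$ where $\eta\in\cD_1$ solves \eqref{eta}. Uniqueness of $\eta$ concludes the proof.
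\end{proof}

\begin{Remark}\label{valence}
Let $(U,X)$ be an edge of $\Tree$ whose $n$-th successor lies in $\Tree$, with $n\neq0$. Then $\dist(\phi(X),I)\leq K|t|/|n|\leq1/8$. Consequently a vertex of $\Tree$ with value outside $I$ has finite valence. If its value is at distance more than $1/8$ from $I$, its valence is at most one.
\end{Remark}

\subsection{Coding the paths of the tree}
It is convenient to treat boundary conditions as extra letters. For $c\in\Delta_4$, let $F_c$ be the constant function equal to $c$.

\begin{Definition}
A \emph{code} is a sequence $\dd=(d_k)_{k\in\Z}$ in which each letter is either a digit $(n_k,p_k)$ or a constant in $\Delta_4$. Its \emph{solution} at the parameter $t\in\Delta_{t_0}$ is the sequence $(x_k)$ in $\Delta_4$ such that
\[
x_k=F_{d_k}(x_{k-1},x_{k+1},t)\qquad\text{for all }k\in\Z.
\]
\end{Definition}

The solution exists and is unique. Indeed, the terms at the positions of the constants are prescribed, and the other terms must lie in $\cD_3$. By \eqref{small}, the right-hand sides define a $\frac14$-contraction of the set of such sequences for the supremum norm. As a uniform limit of iterates, the solution is holomorphic in $t$ and in any one of the constants. A constant letter decouples the equations on its two sides, so we may omit the letters beyond it.

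\begin{Lemma}\label{estimates}
Let $(x_k)$ and $(x'_k)$ be the solutions of two codes $\dd$ and $\dd'$ at the same parameter $t$, and put $\delta_k=|x_k-x'_k|$.
\begin{enumerate}
\item\label{es1} If $\delta_0=0$ and $d_j=d'_j$ is a digit for $1\leq j\leq k$, then
$\displaystyle \delta_1\leq\delta_{k+1}\prod_{j=1}^k\frac{2K|t|}{|n_j|}$.
\item\label{es2} If $d_j=d'_j$ for $|j-k|\leq J$, then $\delta_{k-1},\delta_k,\delta_{k+1}\leq8(K|t|)^J$.
\item\label{es3} If $d_j=d'_j$ for all $j\geq1$, then $\delta_1\leq\delta_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $d_j=d'_j$, then $\delta_j\leq\lambda_j(\delta_{j-1}+\delta_{j+1})$, where $\lambda_j=K|t|/|n_j|$ for a digit and $\lambda_j=0$ for a constant. In both cases $2\lambda_j\leq K|t|\leq1/4$.

If in addition $\delta_{j-1}\leq\delta_j$, it follows that $\delta_j\leq2\lambda_j\delta_{j+1}\leq\delta_{j+1}$. This proves \eqref{es1} by induction. For \eqref{es2}, the numbers $m_r=\max_{|j-k|\leq r}\delta_j$ satisfy $m_r\leq K|t|\,m_{r+1}$ for $r\leq J$, and $m_{J+1}\leq8$. For \eqref{es3}, the number $m=\sup_{j\geq1}\delta_j$ satisfies $m\leq\frac14\max(\delta_0,m)$.
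\end{proof}

\begin{Lemma}\label{paths}
Let $0<|t|<t_0$.
\begin{enumerate}
\item\label{pa1} For any character of $\X_\mu$, the values along a non-backtracking path in $\Tree$ solve a code which has a digit at each interior vertex of the path and a constant at each endpoint.
\item\label{pa2} Let $\dd$ be a code whose letters are digits on an interval $\mathcal J\subset\Z$ containing $0$ or $1$. For the character $\chi(t,x_0,x_1)$ there is a non-backtracking path $(X_k)$ in the Farey graph, indexed by the integers at distance at most $1$ from $\mathcal J$, with the following properties: $(X_0,X_1)$ is the base edge, $\phi(X_k)=x_k$, and $X_{k+1}$ is the $n_k$-th successor of $(X_{k-1},X_k)$ for $k\in\mathcal J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part \eqref{pa1} follows from Lemma~\ref{branches}\eqref{br3}. In \eqref{pa2}, the path is extended forwards using Lemma~\ref{branches}\eqref{br2}. To extend it backwards from $(X_k,X_{k+1})$, observe that the character $\chi(t,x_{k-1},x_k)$ has a suitable path of length two with values $x_{k-1},x_k,x_{k+1}$. An automorphism of the Farey graph which preserves values takes its second edge to $(X_k,X_{k+1})$. We let $X_{k-1}$ be the image of its first vertex.
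\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels}\eqref{levels-null}]
Let $0<|t|<t_0$. For a character in $\E\cap\X_\mu$, the tree $\Tree$ is infinite and locally finite, so it contains a ray. Since $\Out(\F_2)$ is countable, we need only consider characters $\chi(t,u,x)$ having a ray in $\Tree$ that starts with the base edge.

Fix $u\in\cD_3$ and $h\in(0,1)$. Let $E$ be the closed set of those $x\in\cD_3$ for which all values of $\chi(t,u,x)$ are at distance at least $h$ from $I$. By the theorems of Lebesgue and Fubini, it suffices to show that a point $x\in E$ with such a ray is not a density point of $E$.

Let $d_1,d_2,\dots$ be the digits of the ray. For $c\in\Delta_4$, let $g_k(c)$ be the term $x_1$ of the solution of the code $(u,d_1,\dots,d_k,c)$. One recovers $c$ from $u$ and $g_k(c)$ by applying $G_{n_1},\dots,G_{n_k}$ in turn. Hence $g_k$ is univalent on $\Delta_4$, and $g_k(\Delta_h)$ is disjoint from $E$. The set $g_k(\cD_3)$ contains $x$, and its diameter tends to zero by Lemma~\ref{estimates}\eqref{es1}. By Koebe's distortion theorem, $g_k(\Delta_h)$ contains a disc of radius comparable to this diameter, uniformly in $k$. So $x$ is not a density point.
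\end{proof}

\section{A thin family of obstructions to Bowditch's conditions}\label{leaves}

\subsection{Leaves}
If $(X,Y)$ is an oriented edge of $\Tree$, the \emph{branch at $X$ through $Y$} is the component of $\Tree\setminus\{X\}$ containing $Y$. The following functions record all the ways in which a branch can be infinite or take a value in $I$.

\begin{Definition}
Let $d_1,d_2,\dots$ be a sequence of letters, each of which is a digit or a constant in $I$. For $(x,t)\in\Delta_4\times\Delta_{t_0}$, let $\Pi(x,t)$ be the term $x_1$ of the solution of the code $(x,d_1,d_2,\dots)$, where the constant $x$ is in position $0$. We call $\Pi$ a \emph{leaf}, and we denote the set of leaves by $\mathcal L$.
\end{Definition}

A leaf is holomorphic and takes its values in $\cD_3$. It is $1$-Lipschitz in $x$ by Lemma~\ref{estimates}\eqref{es3}.

\begin{Lemma}\label{finite}
Let $0<|t|<t_0$, and let $(X,Y)$ be an edge of $\Tree$ for some character of $\X_\mu$. Suppose that $|\phi(Y)-\Pi(\phi(X),t)|\geq h>0$ for every leaf $\Pi$. Then the branch at $X$ through $Y$ is finite, and all its values are at distance at least $h$ from $I$.
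\end{Lemma}

\begin{proof}
Let $Z$ be a vertex of the branch. The values along the path from $X$ to $Z$ solve a code $(\phi(X),d_1,\dots,d_k,\phi(Z))$ with $k\geq0$. Replacing $\phi(Z)$ by the nearest point of $I$ defines a leaf $\Pi$, and Lemma~\ref{estimates}\eqref{es1} gives
\[
h\leq|\phi(Y)-\Pi(\phi(X),t)|\leq\dist(\phi(Z),I).
\]
By Remark~\ref{valence} the branch is locally finite. If it were infinite, there would be a ray starting with $(X,Y)$. Its digits would define a leaf with $\Pi(\phi(X),t)=\phi(Y)$, which is excluded.
\end{proof}

\subsection{Covering the set of leaves}

\begin{Definition}\label{def-thin}
Let $A$ and $T$ be positive integers. A metric space is \emph{$(A,T)$-thin} if it is a finite union of subsets of diameters at most $r_1,\dots,r_s$, where
\[
r_i\geq T^{-(A+2)^2}\ \text{ for all }i,\qquad\text{and}\qquad\sum_ir_i^2\leq T^{-A}.
\]
\end{Definition}

The image of an $(A,T)$-thin space under a $1$-Lipschitz map is $(A,T)$-thin.

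\begin{Proposition}\label{thin}
Fix $A\geq1$. For every large enough integer $T$, the set $\mathcal L$ is $(A,T)$-thin for the supremum norm on $\Delta_4\times\cD_{3/T}$.
\end{Proposition}

\begin{proof}
Put $M=T^{A+1}$ and call a digit $(n,p)$ \emph{shallow} if $|n|\leq M$. To a word $\beta=d_1\dots d_k$ in shallow digits we give the weight
\[
\varrho(\beta)=\prod_{j=1}^k\frac{6K}{T|n_j|}.
\]
There are fewer than $|n|$ digits with first entry $n$. So for large $T$,
\[
\sum_{d\text{ shallow}}\varrho(d)^2\leq\frac{72K^2\log M}{T^2}\leq\frac1T,
\qquad\text{and therefore}\qquad
\sum_{\beta\text{ of length }k}\varrho(\beta)^2\leq T^{-k}.
\]
We sort the leaves into classes of two kinds, whose diameters we bound by Lemma~\ref{estimates}\eqref{es1}.
\begin{itemize}
\item The leaves beginning with a given shallow word $\beta$ of length $A+1$ form a class of diameter at most $6\varrho(\beta)$.
\item Any other leaf begins with a shallow word $\beta$ of some length $k\in\{0,\dots,A\}$, followed by a constant in $I$ or by a digit which is not shallow. By \eqref{small}, the term $x_{k+1}$ then stays within $1/M$ of a point of $I$ which does not depend on $(x,t)$. Cut $I$ into $4M$ intervals of length $1/M$. Sorting by the interval containing this point gives, for each $\beta$, at most $4M$ classes of diameter at most $3\varrho(\beta)/M$.
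\end{itemize}
All these bounds are at least $(TM)^{-(A+1)}\geq T^{-(A+2)^2}$. The sum of their squares is at most
\[
36\,T^{-A-1}+\frac{36}{M}\sum_{k\geq0}T^{-k}\leq108\,T^{-A-1}\leq T^{-A}.\qedhere
\]
\end{proof}

\section{From thinness to the finiteness of side branches}\label{clearance}

In this section and the next we fix an integer $\nu\geq1$. The integer $T$ is assumed to be large in terms of $\nu$, and implied constants depend only on $\nu$. We write
\[
t=\tau/T\quad\text{with}\quad\tau\in\cD_2,\qquad N=T^\nu .
\]

\subsection{Admissible codes and their clearance}
Consider the set of digits
\[
\A=\left\{(n,p)\ :\ 0<n\leq N,\quad p\text{ odd},\quad\gcd(n,p)=1,\quad\tfrac15\leq\tfrac pn\leq\tfrac14\right\}.
\]
Taking $n$ prime in $[N/2,N]$, we see that $\#\A\geq cN^2/\log N$ for an absolute constant $c>0$. For $d\in\A$ we have
\begin{equation}\label{range}
\sqrt2\leq2\cos\theta_d\leq1.62\qquad\text{and}\qquad2\sin^2\theta_d\geq0.69 .
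\end{equation}
Put $\zeta=2+\sqrt{-1}$. By Remark~\ref{valence}, a path of $\Tree$ cannot continue through a vertex of value $\zeta$.

\begin{Definition}
A code $\dd$ is \emph{admissible} if all its letters lie in $\A\cup\{\zeta\}$. If $d_k\in\A$, the \emph{clearance} of $\dd$ at the position $k$ is
\[
\cl_k(\dd,t)=\inf\big|x_k-F_{d'}\big(x_{k-1},\Pi(x_k,t),t\big)\big| ,
\]
where the infimum is over all leaves $\Pi$ and all digits $d'$ (not only those of $\A$) with $\theta_{d'}\neq\theta_{d_k}$.
\end{Definition}

\begin{Lemma}\label{local}
Let $\dd$ be admissible and let $d_k\in\A$.
\begin{enumerate}
\item\label{lo1} We have $\dist(x_k,I)\geq\cl_k(\dd,t)$.
\item\label{lo2} If an admissible code $\dd'$ agrees with $\dd$ at all positions $j$ with $|j-k|\leq J$, then
$|\cl_k(\dd,t)-\cl_k(\dd',t)|\leq16(K|t|)^J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every $c\in I$ is a limit of numbers $2\cos\theta_{d'}$ with $d'=(n',p')$, $|n'|\to\infty$ and $\theta_{d'}\neq\theta_{d_k}$. The functions $F_{d'}$ then converge uniformly to $c$, which gives \eqref{lo1}. Each expression in the infimum is $2$-Lipschitz in $(x_{k-1},x_k)$ for the maximum norm. So \eqref{lo2} follows from Lemma~\ref{estimates}\eqref{es2}.
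\end{proof}

A lower bound on the clearances controls the whole tree.

\begin{Lemma}\label{whole}
Let $t\neq0$ and $0<h\leq1$. Let $\dd$ be an admissible code whose digits occupy exactly an interval $\mathcal J$ containing $0$. Suppose that $\cl_k(\dd,t)\geq h$ for all $k\in\mathcal J$, and put $\chi=\chi(t,x_0,x_1)$.
\begin{enumerate}
\item If $\mathcal J$ is finite, then $\chi\in\BQ_\mu$.
\item If $\mathcal J=\Z$, then $\chi\in\E$, and the path $(X_k)$ of Lemma~\ref{paths}\eqref{pa2} is the only bi-infinite line in $\Tree$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The path $(X_k)$ lies in $\Tree$. It is embedded, because it does not backtrack and $\Tree$ is a tree. Its endpoints, if any, have value $\zeta$ and hence valence one. Its other vertices have values at distance at least $h$ from $I$ by Lemma~\ref{local}\eqref{lo1}, and hence finite valence.

Fix $k\in\mathcal J$, and write $d=d_k=(n,p)$, $u=x_{k-1}$ and $y=x_{k+1}$. Let $Y\neq X_{k\pm1}$ be a neighbour of $X_k$ in $\Tree$, with value $y'$. It is the $n'$-th successor of $(X_{k-1},X_k)$ for some $n'\neq0,n$. By Lemma~\ref{branches}\eqref{br3} there is a digit $d'=(n',p')$ with
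\begin{equation}\label{two}
F_d(u,y,t)=x_k=F_{d'}(u,y',t).
\end{equation}

We claim that $\theta_{d'}\neq\theta_d$. Otherwise, as $n$ and $p$ are coprime, $n'=jn$ for an integer $j\neq0,1$. Then \eqref{two}, \eqref{expansion} and \eqref{range} give
\[
\pm y'=(j-1)u+jy+O(|j|/T).
\]
The real parts of $u$ and $y$ are at least $1.4$ by \eqref{range} and \eqref{small}. The integers $j-1$ and $j$ have the same sign, and $|2j-1|\geq\max(3,|j|)$. Hence $|y'|\geq(1.4-O(1/T))\,|2j-1|>3$. This contradicts $Y\in\Tree$ and proves the claim.

Consequently, for every leaf $\Pi$,
\[
h\leq\big|F_{d'}(u,y',t)-F_{d'}(u,\Pi(x_k,t),t)\big|\leq|y'-\Pi(x_k,t)| .
\]
By Lemma~\ref{finite}, the branch at $X_k$ through $Y$ is finite and its values are at distance at least $h$ from $I$.

Thus $\Tree$ is the path $(X_k)$ with a finite tree attached at each vertex. Vertices outside $\Tree$ have values of modulus greater than $3$, so all values of $\chi$ are at distance at least $h$ from $I$. If $\mathcal J$ is finite, then $\Tree$ is finite and $\chi\in\BQ$. If $\mathcal J=\Z$, then $|x_k|<2$ for all $k$ by \eqref{range} and \eqref{small}, so $\chi\notin\BQ$.
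\end{proof}

\subsection{The clearance is bounded below for most parameters}
The next proposition is the main step of the proof. Its bound is uniform in the code.

\begin{Proposition}\label{most}
There is an integer $Q$, depending only on $\nu$, such that the following holds for large $T$. For every admissible code $\dd$ and every $k$ with $d_k\in\A$,
\[
\area\left\{\tau\in\cD_2\ :\ \cl_k(\dd,\tau/T)<T^{-Q}\right\}=O(T^{-1/2}).
\]
\end{Proposition}

\begin{proof}
The set in question is open in $\cD_2$, since the clearance is an infimum of continuous functions. Write $d=d_k=(n,p)$, and let $(x_j(t))$ be the solution of $\dd$. We distinguish two ranges for the digit $d'=(n',p')$ in the definition of the clearance.

\smallskip
\noindent\textbf{Case 1: $|n'|>T^{\nu+1}$.} The number $\omega=x_{k-1}(0)+x_{k+1}(0)$ has modulus at least $2$. Since $p$ is odd, \eqref{expansion} and \eqref{small} give
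\[
\im x_k(t)=\frac{2\sin^2\theta_d}{nT}\,\im(\tau\omega)+O\left(\frac1{nT^2}\right).
\]
Discard the strip $|\im(\tau\omega)|\leq T^{-1/2}$, which meets $\cD_2$ in a set of area $O(T^{-1/2})$. For the other $\tau$ we have $|\im x_k(t)|\geq\frac12T^{-\nu-3/2}$. On the other hand $|\im F_{d'}|\leq2KT^{-\nu-2}$ by \eqref{small}. So all the terms of the infimum in this range are at least $T^{-\nu-2}$.

\smallskip
\noindent\textbf{Case 2: $|n'|\leq T^{\nu+1}$.} There are at most $T^{2\nu+2}$ such digits. Fix one with $\theta_{d'}\neq\theta_d$, and associate to each leaf $\Pi$ the function
\[
f_\Pi(\tau)=x_k(t)-F_{d'}\big(x_{k-1}(t),\Pi(x_k(t),t),t\big),\qquad t=\tau/T .
\]
It is holomorphic and bounded by $6$ on the large disc $\Delta_{t_0T}$. We have $\theta_d\in[\pi/5,\pi/4]$, $\theta_{d'}\in(0,\pi)$ and $|\theta_d-\theta_{d'}|\geq\pi/(n|n'|)\geq\pi T^{-2\nu-1}$. Hence, for large $T$,
\[
|f_\Pi(0)|=|2\cos\theta_d-2\cos\theta_{d'}|\geq T^{-2\nu-2}.
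\]
The map $\Pi\mapsto f_\Pi$ is $1$-Lipschitz from the supremum norm on $\Delta_4\times\cD_{3/T}$ to the supremum norm on $\cD_3$. By Proposition~\ref{thin}, the family $\{f_\Pi\}$ is therefore $(A,T)$-thin as soon as $T$ is large in terms of $A$ alone.

Apply Proposition~\ref{zero-lemma} with $c=t_0$, $D=2\nu+2$ and $P=2\nu+3$. It provides $Q$, depending only on $\nu$, such that $\inf_\Pi|f_\Pi(\tau)|\geq T^{-Q}$ outside a subset of $\cD_2$ of area at most $T^{-2\nu-3}$. The union of these subsets over all $d'$ has area at most $1/T$.

\smallskip
Replacing $Q$ by $\max(Q,\nu+2)$ finishes the proof.
\end{proof}

\section{From finite side branches to Hausdorff dimension}\label{dimension}

We keep the notation of Section~\ref{clearance}. With $Q$ as in Proposition~\ref{most}, put
\[
J=Q+1,\qquad\ell=2J\nu .
\]
These integers do not depend on $T$.

\subsection{Choosing the parameter}
Fix any word $\ww\in\A^{2J}$. Call a word $\vv\in\A^\ell$ \emph{good for $t$} if the code
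\begin{equation}\label{test}
\dots\zeta\,\zeta\ \ww\,\vv\,\ww\ \zeta\,\zeta\dots
\end{equation}
has clearance at least $T^{-Q}$ at each of its $\ell+4J$ digits. By Proposition~\ref{most}, each $\vv$ is good outside a set of $\tau\in\cD_2$ of area $O(T^{-1/2})$. Averaging over $\vv$ and using Markov's inequality, we obtain a set $B_T\subset\cD_2$ with
\begin{equation}\label{BT}
\area(B_T)=O(T^{-1/2})
\end{equation}
such that for $\tau\in\cD_2\setminus B_T$ at least half of the words of $\A^\ell$ are good.

From now on fix $\tau\notin B_T$ with $1\leq|\tau|\leq2$, and let $V$ be the set of words which are good for $t=\tau/T$.

\subsection{A Cantor set in the boundary}
Let $\Omega\subset\A^\Z$ be the set of all codes of the form
\[
\dots\ww\,\vv_{-1}\,\ww\,\vv_0\,\ww\,\vv_1\,\ww\dots,\qquad\vv_j\in V,
\]
with the position $0$ placed anywhere. It is compact and invariant under the shift. Define
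\[
\Psi:\Omega\to\X_\mu,\qquad\Psi(\dd)=\chi(t,x_0,x_1).
\]

\begin{Lemma}\label{boundary}
The map $\Psi$ is continuous and injective, and its image lies in $\E\cap\partial\BQ_\mu$.
\end{Lemma}

\begin{proof}
Continuity follows from Lemma~\ref{estimates}\eqref{es2}. Let $\dd\in\Omega$, and for large $r$ consider its truncation
\[
\dd^{(r)}=\dots\zeta\,\zeta\ \ww\,\vv_{-r}\,\ww\dots\ww\,\vv_r\,\ww\ \zeta\,\zeta\dots
\]
A window of $2J+1$ consecutive letters cannot contain a copy of $\ww$ together with a letter on each side of it. So every such window of $\dd$ or of $\dd^{(r)}$ also occurs in the code \eqref{test} for some good word $\vv$. By Lemma~\ref{local}\eqref{lo2}, all the clearances of $\dd$ and of $\dd^{(r)}$ are at least
\[
T^{-Q}-16(2K/T)^{Q+1}\geq\tfrac12T^{-Q}.
\]
Lemma~\ref{whole} shows that $\Psi(\dd)\in\E$, and that the characters associated with the codes $\dd^{(r)}$ lie in $\BQ_\mu$. These characters converge to $\Psi(\dd)$ by Lemma~\ref{estimates}\eqref{es2}. Hence $\Psi(\dd)\in\partial\BQ_\mu$.

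Again by Lemma~\ref{whole}, the character $\Psi(\dd)$ determines the line $(X_k)$, which is indexed so that $(X_0,X_1)$ is the base edge. It therefore determines all the $x_k$ and all the $n_k$. Finally, $|x_k-2\cos\theta_{d_k}|\leq1/(4n_k)$, while for fixed $n$ the numbers $2\cos(\pi p/n)$ with $(n,p)\in\A$ are more than $1/n$ apart. So $p_k$ is determined as well, and $\Psi$ is injective.
\end{proof}

Put $\Lambda=3NT$. We give $\Omega$ the metric for which two distinct codes are at distance $\Lambda^{-m}$, where $m$ is the least $|k|$ with $d_k\neq d'_k$.

\begin{Lemma}\label{lipschitz}
The inverse of $\Psi$ is Lipschitz on $\Psi(\Omega)$.
\end{Lemma}

\begin{proof}
For $\dd,\dd'\in\Omega$ put $e_j=\max(|x_j-x'_j|,|x_{j+1}-x'_{j+1}|)$. Then $e_0\leq\|\Psi(\dd)-\Psi(\dd')\|$, and $e_0$ vanishes only if $\dd=\dd'$. By compactness there is $\kappa>0$ such that $e_0\geq\kappa$ whenever $(d_0,d_1)\neq(d'_0,d'_1)$. By shift invariance,
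\begin{equation}\label{apart}
d_k\neq d'_k\quad\Longrightarrow\quad e_{k-1}\geq\kappa\ \text{ and }\ e_k\geq\kappa .
\end{equation}

Suppose instead that $d_j=d'_j=d=(n,p)$. By \eqref{expansion} and \eqref{range},
\[
x_j-x'_j=\alpha\,(x_{j-1}-x'_{j-1})+\alpha'\,(x_{j+1}-x'_{j+1}),
\]
where both $\alpha$ and $\alpha'$ are of the form $\frac{2t\sin^2\theta_d}{n}(1+O(1/T))$. As $|t|\geq1/T$, their moduli are at least $1/(2NT)$, and the ratio of these moduli lies in $[1/2,2]$. Therefore
\begin{equation}\label{step}
e_j\leq\Lambda e_{j-1}\qquad\text{and}\qquad e_{j-1}\leq\Lambda e_j .
\end{equation}

Now choose $k$ with $d_k\neq d'_k$ and $|k|$ minimal. If $k\geq1$, then \eqref{apart} and \eqref{step} give $\kappa\leq e_{k-1}\leq\Lambda^{k-1}e_0$. If $k\leq0$, they give $\kappa\leq e_k\leq\Lambda^{|k|}e_0$. In both cases $e_0\geq\kappa\Lambda^{-|k|}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{levels}\eqref{levels-dim}]
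Fix the positions of the copies of $\ww$, and choose the words $\vv_j$ independently and uniformly in $V$. This defines a probability measure on $\Omega$, for which a ball of radius $\Lambda^{-m}$ has mass at most $(\#V)^{3-2m/(\ell+2J)}$. By the mass distribution principle and Lemma~\ref{lipschitz},
\[
\dim_H\Psi(\Omega)\ \geq\ \frac{2\log\#V}{(\ell+2J)\log\Lambda}\ \geq\ \frac{2\ell\log\#\A-2\log2}{(\ell+2J)\log(3T^{\nu+1})}.
\]
We have $\log\#\A=(2\nu+o(1))\log T$ and $\ell=2J\nu$. So the right-hand side tends to $4\nu^2/(\nu+1)^2$ as $T\to\infty$. Given $\eps$, choose $\nu$ so that this limit exceeds $4-\eps$. By Lemma~\ref{boundary}, the conclusion of the theorem holds for $\mu=T^2/\tau^2$ whenever $T$ is large, $1\leq|\tau|\leq2$ and $\tau\notin B_T$.

By \eqref{BT}, the values of $\mu$ with $T^2/4\leq|\mu|\leq T^2$ which are not obtained in this way lie in a set of area $O(T^{7/2})$. As $T$ runs over the large powers of $2$, these annuli cover a neighbourhood of infinity. Summing over $T\leq2\sqrt R$ gives the bound $O(R^{7/4})$.
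\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\eps<1$, and choose $\nu$ and one large $T$ as in the previous proof. Let $E$ be the union of the sets $\Psi(\Omega)$ over all $\tau\notin B_T$ with $1\leq|\tau|\leq2$. It is a bounded subset of $\E\cap\partial\BQ$, so the polynomial $\mu$ is Lipschitz on $E$. Eilenberg's inequality \cite[Theorem 7.7]{Mat} states that
\[
\int^*_{\C}\mathcal H^{4-\eps}(E\cap\X_\mu)\,d\!\area(\mu)\ \leq\ C\,\mathcal H^{6-\eps}(E),
\]
where $\mathcal H^s$ is Hausdorff measure, the integral is an upper integral, and $C$ depends only on $\eps$ and the Lipschitz constant. The integrand is infinite on a set of positive area. Hence $\dim_HE\geq6-\eps$, and the theorem follows by letting $\eps$ tend to zero.
\end{proof}

\appendix

\section{Zeros of a thin family of holomorphic functions}\label{zeros}

In this appendix we show that the approximate zeros of all the functions of a thin family (Definition~\ref{def-thin}) occupy a small area. A perturbation of size $r$ moves a simple zero by about $r$, but it may move a multiple zero much further. We get around this by viewing a zero of order $j$ as a simple zero of the derivative of order $j-1$, and by using a different covering of the family for each $j$. Passing to higher derivatives when transversality fails is a familiar device; see for instance Hochman's treatment of analytic families of self-similar sets \cite{Hoc}.

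\begin{Proposition}\label{zero-lemma}
Let $c>0$ and let $D,P$ be positive integers. There are integers $Q$ and $T_*$ with the following property. Let $T\geq T_*$, and let $\mathcal G$ be a family of holomorphic functions on $\Delta_{cT}$ such that
\begin{enumerate}
\item $|f|\leq6$ and $|f(0)|\geq T^{-D}$ for every $f\in\mathcal G$;
\item for every $A\in\{1,\dots,Q\}$, the family $\mathcal G$ is $(A,T)$-thin for the supremum norm on $\cD_3$.
\end{enumerate}
Then
\[
\area\left\{\tau\in\cD_2\ :\ |f(\tau)|<T^{-Q}\text{ for some }f\in\mathcal G\right\}\leq T^{-P}.
\]
\end{Proposition}

\begin{proof}
Define integers by descending induction:
\[
Q_D=D+1,\qquad A_j=2Q_j+P+1,\qquad Q_{j-1}=(A_j+2)^2\qquad(j=D,\dots,1).
\]
Put $Q=Q_0$ and $\delta_j=T^{-Q_j}$. Then $A_j\leq Q$ for all $j$, and $\delta_0\leq\delta_1\leq\dots\leq\delta_D$. Below, $T$ is large and implied constants depend only on $c$, $D$ and $P$.

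\smallskip
\noindent\textbf{Step 1: some derivative of bounded order is not too small.} Let $f\in\mathcal G$ and $\tau\in\cD_2$. Cauchy's estimate gives $|f^{(j)}(\tau)|/j!\leq6\,(2/(cT))^j$. Evaluating at $0$ the Taylor series of $f$ about $\tau$, we get
\[
T^{-D}\leq|f(0)|\leq\sum_{j=0}^D\frac{2^j}{j!}\,|f^{(j)}(\tau)|+O(T^{-D-1}).
\]
So there is $j\leq D$ with $|f^{(j)}(\tau)|>T^{-D-1}\geq\delta_j$. If $|f(\tau)|<\delta_0$, the least $j$ with $|f^{(j)}(\tau)|>\delta_j$ is positive. The set to be estimated is thus contained in $E_1\cup\dots\cup E_D$, where
\[
E_j=\left\{\tau\in\cD_2\ :\ |f^{(j-1)}(\tau)|\leq\delta_{j-1}\text{ and }|f^{(j)}(\tau)|>\delta_j\text{ for some }f\in\mathcal G\right\}.
\]

\smallskip
\noindent\textbf{Step 2: reduction to finitely many functions.} Fix $j$. By $(A_j,T)$-thinness, $\mathcal G$ is a finite union of non-empty sets $\mathcal G_i$ of diameters at most $r_i$, with $r_i\geq\delta_{j-1}$ and $\sum r_i^2\leq T^{-A_j}$. In particular $r_i\leq\delta_j/T$. Choose $f_i\in\mathcal G_i$ and put $g_i=f_i^{(j-1)}$. For $f\in\mathcal G_i$, the derivatives of $f-f_i$ of order at most $D$ are bounded by $D!\,r_i$ on $\cD_2$. Hence $E_j$ is contained in the union of the sets
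\[
E_{j,i}=\left\{\tau\in\cD_2\ :\ |g_i(\tau)|\leq2D!\,r_i\ \text{ and }\ |g_i'(\tau)|\geq\delta_j/2\right\}.
\]

\smallskip
\noindent\textbf{Step 3: the area of $E_{j,i}$.} Suppose that $E_{j,i}$ contains a point $\tau_1$, and let $v\in\cD_1$. The function $g_i-v$ is $O(1)$ on $\cD_{13}$. By Cauchy's estimate for $g_i'(\tau_1)$, it has modulus at least $\delta_j/2$ at some point $\tau_2$ with $|\tau_2-\tau_1|=1$. Jensen's formula on the disc of radius $10$ about $\tau_2$ shows that $g_i-v$ has $O(\log T)$ zeros within distance $5$ of $\tau_2$, and hence in $\cD_2$.

Since $2D!\,r_i\leq1$, the change of variables formula now gives
\[
\frac{\delta_j^2}{4}\area(E_{j,i})\leq\int_{E_{j,i}}|g_i'|^2=O(r_i^2\log T).
\]
Summing over $i$, we find that $E_j$ lies in a set of area
\[
O\big(T^{2Q_j-A_j}\log T\big)=O\big(T^{-P-1}\log T\big).
\]
The sum of these bounds over $j=1,\dots,D$ is at most $T^{-P}$ for large $T$.
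\end{proof}

\end{document}
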